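# The Kac determinant of $\mathcal W_{q,t}(\mathfrak g)$ from powers of a screening charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bouwknegt–Pilch determinant formula for the deformed $\mathcal W$-algebra of any simple Lie algebra. It suffices to take $t=q^\beta$ with $\beta$ a large integer. Ordinary powers of a screening charge are then defined, and they are nonzero because one matrix element is a sum of squares. These powers give both the zeros of the determinant and its Weyl symmetry.

## 1. Known results and what is new

The main theorem of Bouwknegt and Pilch [BP2, Theorem 4.4] computes two determinants for the Frenkel–Reshetikhin algebra $\mathcal W_{q,t}(\mathfrak g)$ [FR]: the Kac determinant, and the determinant of the map from a Verma module to a Fock module. It assumes that the generating fields have a prescribed form [BP2, Assumption 2.4].

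The case $\mathfrak{sl}_2$ was conjectured in [SKAO] and proved in [BP1]. Ohkubo [O] proved a $\mathfrak{gl}_N$ version, and Fukuda, Ohkubo and Shiraishi [FOS, Appendix E] revisited his proof to specify the integration cycles.

The proofs I know find enough zeros and then count degrees, as in the Virasoro case [TK]. To find the zeros they use three inputs.

1. **Multiple screening integrals.** For generic $\beta$ the integrands are multivalued, so one needs suitable cycles or theta-function kernels [JLMP, FOS].
2. **Nonvanishing of these integrals.** This is obtained through Macdonald polynomials [SKAO, AKOS].
3. **Weyl invariance.** This is obtained through abstract Verma modules and the invariance of their highest weights. In [BP2] it rests on an identity for the coefficients produced by an "$\mathfrak{sl}_2$-pasting" algorithm (Theorems 2.5 and 3.1 there).

**The new proof replaces all three by one calculation with Laurent polynomials** (Lemma 2). It gives both determinants, with their multiplicities and exact constants, under a weaker hypothesis. No lemma of [BP2] is used. The only outside facts needed are the normal-ordering rule, elementary facts on root systems, and the fact that power sums generate the symmetric polynomials.

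Several ideas are borrowed. The leading-term calculation in Lemma 1 follows [BP1, O]. Powers of a screening charge at integer coupling are familiar from the triplet algebras [AM]. The Laurent polynomial in Lemma 2 is Macdonald's weight at $t=q^k$ [M, VI.9]. The link between reflection and screening operators is known in Liouville theory; see [LV, §2].

## 2. Statement

### Notation

Let $\mathfrak g$ have rank $\ell$, roots $\Delta$, simple roots $\alpha_i$, fundamental weights $\omega_i$, Weyl vectors $\rho,\rho^\vee$, Coxeter numbers $h,h^\vee$ and lacing number $r^\vee$. Long roots have $(\alpha,\alpha)=2$. Put
$$d_\alpha=\tfrac12r^\vee(\alpha,\alpha),\qquad q_\alpha=q^{d_\alpha},\qquad t=q^\beta,\qquad \kappa=q^{r^\vee h^\vee}t^{-h},\qquad \{u\}=u-u^{-1}.$$
Write $d_i,q_i$ when $\alpha=\alpha_i$, and let $[m]_q=\{q^m\}/\{q\}$. Define matrices $C(q,t)$ and $M(q,t)$ by
$$C_{ii}=q_it^{-1}+q_i^{-1}t,\qquad C_{ij}=[(\alpha_i^\vee,\alpha_j)]_q\quad(i\ne j),\qquad M=\operatorname{diag}([d_i]_q)\,C^{-1}.$$
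The matrix $M$ is symmetric. The oscillators $y_j[m]$, $m\neq0$, satisfy
$$[y_i[m],y_j[m']]=\delta_{m+m',0}\,\tfrac1m\{q^m\}\{t^m\}M_{ij}(q^m,t^m).$$
Hence $\sigma_i[m]=\{q_i^m\}^{-1}\sum_jC_{ji}(q^m,t^m)\,y_j[m]$ satisfies
$$[\sigma_i[m],y_j[-m]]=\delta_{ij}\frac{\{t^m\}}m,\qquad
[\sigma_i[m],\sigma_i[-m]]=-\frac{\{t^m\}}{m\{q_i^m\}}\bigl(q_i^mt^{-m}+q_i^{-m}t^m\bigr).\tag{1}$$

The oscillators act on the polynomial ring $F=\bigoplus_nF^n$ in the variables $y_j[-m]$, $m>0$, where $y_j[-m]$ has level $m$. The monomials $y[-\lambda]$ of level $n$ are indexed by $\ell$-tuples of partitions $\lambda=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ of total size $n$. Let $p(n)=\dim F^n$. We write fields as $X(z)=\sum X[m]z^{-m}$, and set
$$E_j(z)={:}\exp\sum_{m\ne0}y_j[m]z^{-m}{:}\,,\qquad V_i(w)={:}\exp\sum_{m\ne0}\sigma_i[m]w^{-m}{:}\,.$$

We label the Fock module $F(\mu)$ of [BP2] by $\nu=\mu-r^\vee\rho+\beta\rho^\vee$ and call it $F_\nu$. It is the space $F$, with
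$$Y_j(z)=q^{2(\nu,\omega_j)}E_j(z).$$
The screening current $S_i^+(w):F_\nu\to F_{\nu-\beta\alpha_i^\vee}$ is $w^{e-1}V_i(w)$, with $e$ as in (2). When $e$ is an integer, its residue is the screening charge
$$S_i=V_i[e],\qquad e=\frac{\beta-(\nu,\alpha_i)}{d_i}.\tag{2}$$

### Hypothesis

A *$Y$-monomial* is a normally ordered product of fields $Y_j(zq^at^b)^{\pm1}$ with $a,b\in\mathbb Z$. Its *weight* is the corresponding sum of the $\pm\omega_j$. Let $T_1(z),\dots,T_\ell(z)$ be finite $\mathbb C(q,t)$-linear combinations of $Y$-monomials with the following properties.

* **(H1)** $T_j(z)$ equals $Y_j(z)$ plus terms whose weights $\eta$ satisfy $w_0\omega_j\le\eta<\omega_j$ in the root order.
* **(H2)** $T_j(z)$ commutes with each $S_i$, wherever $S_i$ is defined.

Assumption 2.4 of [BP2] implies both. It says that the other terms of $T_j$ have lower weights, belonging to a finite-dimensional module of highest weight $\omega_j$. This gives (H1). Commutation with the screening charges is the definition of $\mathcal W_{q,t}(\mathfrak g)$. That definition is stated on the module with $\mu=0$, and the Appendix checks the routine fact that it implies (H2) on all the others.

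Fields satisfying this hypothesis are known to exist in types $A_\ell$, $B_\ell$, $C_\ell$ and $G_2$ [A, Theorem B]. Like [BP2], we do not prove their existence in general.

### The determinants

Put
$$T[-\lambda]=T_1[-\lambda^{(1)}_1]\,T_1[-\lambda^{(1)}_2]\cdots T_\ell[-\lambda^{(\ell)}_1]\,T_\ell[-\lambda^{(\ell)}_2]\cdots.$$
Let $\Pi_n(\nu)$ be the determinant of the vectors $T[-\lambda]1\in F_\nu^n$ in the basis $y[-\lambda]$.

The anti-involution of [BP2] is $Y_j(z)^\dagger=Y_j(1/(\kappa z))^{-1}$. It sends $y_j[-m]$ to $-\kappa^my_j[m]$ and inverts the zero-mode factor. It therefore defines a contravariant pairing of $F_{-\nu}$ with $F_\nu$, normalized by $\langle1,1\rangle=1$. Let $g_n$ be the determinant of this pairing in the basis $y[-\lambda]$ of level $n$.

The Kac determinant $G_n(\nu)$ has as its $(\lambda,\lambda')$ entry the scalar by which $T[-\lambda]^\dagger T[-\lambda']$ acts on the highest weight vector. This scalar is the same in the Verma module and in $F_\nu$, since the homomorphism between them preserves that vector. By contravariance, the entry is $\langle T[-\lambda]1,T[-\lambda']1\rangle$. Thus
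$$G_n(\nu)=\Pi_n(-\nu)\,g_n\,\Pi_n(\nu).\tag{3}$$

Below, sums and products over $r,s$ run over $r,s\ge1$ with $rs\le n$. Put
$$N=\sum_{r,s}p(n-rs),\qquad G_\alpha^{r,s}=\{q^{(\nu,\alpha)}q_\alpha^st^{-r}\},\qquad m_r=\{q^r\}^\ell\{t^r\}^\ell\det M(q^r,t^r).$$

**Theorem.** *Under* (H1) *and* (H2),
$$\Pi_n(\nu)=\prod_{r,s}\Bigl(\kappa^{-\ell r/2}\prod_{\alpha>0}G_\alpha^{r,s}\Bigr)^{p(n-rs)},\qquad
g_n=(-1)^{\ell N}\prod_{r,s}\bigl(\kappa^{\ell r}m_r\bigr)^{p(n-rs)},$$
$$G_n(\nu)=(-1)^{\ell N}\prod_{r,s}\Bigl(m_r\prod_{\alpha\in\Delta}G_\alpha^{r,s}\Bigr)^{p(n-rs)}.$$

Together with (3), this is [BP2, Theorem 4.4] with its unspecified constants evaluated. The identities hold for generic $q,t$, and hence wherever the fields are defined.

## 3. Degree and constant term

Deleting $s$ parts equal to $r$ from $\lambda^{(j)}$ gives
$$\#\{\lambda:\ |\lambda|=n,\ \lambda^{(j)}\text{ has at least }s\text{ parts equal to }r\}=p(n-rs).\tag{4}$$
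In particular, for each $j$, the partitions $\lambda^{(j)}$ have $N$ parts in total as $\lambda$ varies.

Put $\xi_i=q^{-2(\nu,\alpha_i)}$, and $\xi^\alpha=q^{-2(\nu,\alpha)}$ for $\alpha$ in the root lattice. By (H1),
$$T_j(z)=q^{2(\nu,\omega_j)}U_j(z),$$
where $U_j$ is a polynomial in $\xi_1,\dots,\xi_\ell$ with constant term $E_j$ and total degree at most $\operatorname{ht}(\omega_j-w_0\omega_j)$. Hence
$$\Pi_n(\nu)=q^{2N(\nu,\rho)}P_n(\xi),\tag{5}$$
where $P_n$ is the determinant of the vectors $U[-\lambda]1$.

**Lemma 1.** *The polynomial $P_n$ has total degree at most $N\sum_{\alpha>0}\operatorname{ht}\alpha$, and $P_n(0)=1$.*

*Proof.* Adding the degrees of the rows gives the bound $N\sum_j\operatorname{ht}(\omega_j-w_0\omega_j)=N\operatorname{ht}(2\rho)$, as claimed.

The value $P_n(0)$ is the determinant of the vectors $E[-\lambda]1$. Write $H_j(z)=E_j(z)1=\sum_{m\ge0}H_{j,m}z^m$. Normal ordering gives
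$$E_{j_1}(z_1)\cdots E_{j_L}(z_L)1=\phi\cdot H_{j_1}(z_1)\cdots H_{j_L}(z_L),$$
where $\phi$ is a power series in the ratios $z_b/z_a$, $a<b$, with constant term $1$.

So $E[-\lambda]1$ equals $H_\lambda=\prod_{j,a}H_{j,\lambda_a^{(j)}}$ plus multiples of products with lexicographically larger index sequences. Sorting the indices belonging to each $j$ into decreasing order can only increase such a sequence. The passage from $H_\lambda$ to $E[-\lambda]1$ is therefore unitriangular, if we compare first $\lambda^{(1)}$ lexicographically, then $\lambda^{(2)}$, and so on.

Finally, $H_\lambda$ equals $y[-\lambda]$ plus monomials with more factors. This passage is also unitriangular. ∎

Set $L_\alpha^{r,s}=1-t^{2r}q_\alpha^{-2s}\xi^\alpha$. The main task is to prove
$$P_n=\prod_{\alpha>0}\prod_{r,s}\bigl(L_\alpha^{r,s}\bigr)^{p(n-rs)}.\tag{6}$$

## 4. Powers of a screening charge

Both sides of (6) have coefficients in $\mathbb C(q,t)$. A nonzero Laurent polynomial in $q,t$ stays nonzero under $t=q^\beta$ for all large integers $\beta$. So it suffices to prove (6) in the following situation, which we assume in §§4–5:

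> $\beta$ is a sufficiently large multiple of $r^\vee$, with $\beta\ge r^\vee n$, and $q\in(0,1)$ lies outside a countable set.

We exclude those $q$ at which a coefficient of some $T_j$ has a pole or some $\det C(q^m,q^{m\beta})$ vanishes. This set is countable because $\det C(1,1)\neq0$.

Property (H2) survives this specialization. Indeed, for fixed $e$ we have $\xi_i=t^{-2}q_i^{2e}$, and (H2) consists of rational identities in $q$, $t$ and the other $\xi_j$.

**Lemma 2.** *Let $r\ge1$ and $s\ge0$ be integers, and let $(\nu,\alpha_i)=r\beta-sd_i$. Then*
$$\Phi=S_i^{\,r}:F_\nu\to F_{\nu-r\beta\alpha_i^\vee}$$
*is defined, commutes with all $T_j[m]$, and lowers the level by $rs$. As an operator on $F$, it is the same for all such $\nu$. Moreover, $\Phi f=1$ for some $f\in F^{rs}$.*

*Proof.* Put $k=\beta/d_i\in\mathbb Z$, so that $t=q_i^k$. By (2), the $a$-th charge to be applied is $V_i[e_a]$, where
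$$e_a=s-k(r+1-2a).$$
These are integers with sum $rs$. With (H2), this proves everything except the last claim.

Since $t=q_i^k$, the second commutator in (1) equals $-\frac1m\sum_{c=0}^{k-1}(q_i^{2cm}+q_i^{-2cm})$. Therefore
$$V_i(w_r)\cdots V_i(w_1)=\prod_{a<b}\prod_{c=0}^{k-1}\Bigl(1-q_i^{2c}\frac{w_a}{w_b}\Bigr)\Bigl(1-q_i^{-2c}\frac{w_a}{w_b}\Bigr)\ {:}\prod_aV_i(w_a){:}\,.$$
Let $D(w)=\prod_{a<b}\prod_{c=0}^{k-1}(1-q_i^{2c}w_a/w_b)$. Apply $1-u=-u(1-u^{-1})$ to the second factor of each pair. The scalar prefactor becomes
$$\gamma\,D(w)D(w^{-1})\prod_aw_a^{k(r+1-2a)}$$
with a constant $\gamma\neq0$. Multiplying by $\prod_aw_a^{e_a}$ and taking the constant term in the $w_a$ gives
$$\Phi=\gamma\operatorname{CT}\Bigl[D(w)D(w^{-1})\,(w_1\cdots w_r)^s\ {:}\prod_aV_i(w_a){:}\Bigr].$$

For $f\in F^{rs}$, the vector $\Phi f$ has level zero. By (1), the level-zero part of ${:}\prod_aV_i(w_a){:}\,f$ is the polynomial $f$ evaluated at
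$$y_j[-m]=\delta_{ij}\frac{\{t^m\}}m\,(w_1^{-m}+\dots+w_r^{-m}).$$
Power sums generate the symmetric polynomials, so we can choose $f$ for which this value is $(w_1\cdots w_r)^{-s}$. Then
$$\Phi f=\gamma\operatorname{CT}\bigl[D(w)D(w^{-1})\bigr].$$
This constant term is the sum of the squares of the real coefficients of $D$, so it is positive. Rescaling $f$ finishes the proof. ∎

## 5. Proof of (6)

We use induction on $n$, with $q$ and $\beta$ fixed. The case $n=0$ is trivial.

Work in the unique factorization domain $\mathbb C[\xi_1^{\pm1},\dots,\xi_\ell^{\pm1}]$. The simple reflections act on it by $s_i\xi^\alpha=\xi^{s_i\alpha}$, so $s_iL_\alpha^{r,s}=L_{s_i\alpha}^{r,s}$. Every root is conjugate to a simple root, so each $L_\alpha^{r,s}$ is irreducible.

The factors in (6) are pairwise coprime. This is clear for different positive roots. For the same root, a coincidence means $(r-r')\beta/d_\alpha=s-s'$. Since $|s-s'|<n\le\beta/d_\alpha$, it forces $(r,s)=(r',s')$.

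The right side of (6) has constant term $1$ and degree $N\sum_{\alpha>0}\operatorname{ht}\alpha$. It is not divisible by any $\xi_j$, so if it divides $P_n$ as a Laurent polynomial, the quotient is a polynomial. By Lemma 1 that quotient must be $1$. It thus remains to show that
$$\bigl(L_\alpha^{r,s}\bigr)^{p(n-rs)}\ \text{ divides }\ P_n\qquad(\alpha>0,\ \ r,s\ge1,\ \ rs\le n).\tag{7}$$

### Simple roots: Lemma 2 with $s>0$

Let $(\nu,\alpha_i)=r\beta-sd_i$. Then $\xi_i=t^{-2r}q_i^{2s}$ is the zero of $L_{\alpha_i}^{r,s}$. The other $\xi_j$ are free, and we take them generic. Let $\xi'$ correspond to $\nu'=\nu-r\beta\alpha_i^\vee$.

We first check that $P_{n-rs}(\xi')\ne0$. By induction it is given by (6). The factors with $\alpha\neq\alpha_i$ are nonzero by genericity. Since $\xi_i'=t^{2r}q_i^{2s}$, the factors with $\alpha=\alpha_i$ have the form
$$1-t^{2(r+r')}q_i^{2(s-s')},\qquad r'\ge1,\quad s'\le n.$$
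They are nonzero because $\beta/d_i\ge n$.

Take $\Phi$ and $f$ from Lemma 2. The vectors $\Phi\,T[-\lambda]f=T[-\lambda]1$ with $|\lambda|=n-rs$ therefore span $F_{\nu'}^{n-rs}$. So the kernel of $\Phi$ on $F_\nu^n$ has codimension $p(n-rs)$.

On the other hand $\Phi1=0$, so this kernel contains every $T[-\lambda]1$ with $|\lambda|=n$. The matrix defining $P_n$ thus has corank at least $p(n-rs)$. Its determinant, as a polynomial in $\xi_i$, vanishes to at least that order. This holds for generic values of the other $\xi_j$, which proves (7) for $\alpha=\alpha_i$.

### Other roots: Lemma 2 with $s=0$

Let $(\nu,\alpha_i)=r\beta$ for any $r\ge1$, so that $\xi_i=t^{-2r}$. Now $\Phi$ maps $F_\nu$ to $F_{s_i\nu}$ and preserves levels. By Lemma 2 we may rescale it so that $\Phi1=1$. It then sends $T[-\lambda]1\in F_\nu$ to $T[-\lambda]1\in F_{s_i\nu}$, and so
$$\Pi_n(s_i\nu)=\det(\Phi|_{F^n})\,\Pi_n(\nu).$$
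Since $q^{2(s_i\nu,\rho)}=\xi_i\,q^{2(\nu,\rho)}$, equation (5) turns this into
$$s_iP_n=c_rP_n\qquad\text{on the hyperplane }\xi_i=t^{-2r},$$
where $c_r$ does not depend on the other $\xi_j$.

Both sides are polynomials in those $\xi_j$, because $s_i\xi_j=\xi_j\xi_i^{-(\alpha_i^\vee,\alpha_j)}$. Setting them to zero gives $B(\xi_i^{-1})=c_rB(\xi_i)$, where $B(\xi_i)=P_n(0,\dots,\xi_i,\dots,0)$. The polynomial $B$ is nonzero by Lemma 1. Eliminating $c_r$, we obtain
$$B(\xi_i)\cdot s_iP_n=B(\xi_i^{-1})\cdot P_n.\tag{8}$$
This holds for the infinitely many values $\xi_i=t^{-2r}$, so it holds identically.

We now prove (7) by induction on the height of $\alpha$. A nonsimple positive root has the form $\alpha=s_i\alpha'$, with $\alpha'>0$ of smaller height. Applying $s_i$ to (7) for $\alpha'$ shows that $(L_\alpha^{r,s})^{p(n-rs)}$ divides $s_iP_n$. It is coprime to $B(\xi_i^{-1})$, since $\alpha\ne\pm\alpha_i$. By (8), it divides $P_n$. This proves (7), and hence (6). ∎

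## 6. Proof of the Theorem

**The formula for $\Pi_n$.** We have $G_\alpha^{r,s}=q^{(\nu,\alpha)}q_\alpha^st^{-r}L_\alpha^{r,s}$. There are $\ell h/2$ positive roots, and $\sum_{\alpha>0}(\alpha,\alpha)=\ell h^\vee$. Hence
$$\prod_{\alpha>0}G_\alpha^{r,s}=q^{2(\nu,\rho)}\,q^{s\ell r^\vee h^\vee/2}\,t^{-r\ell h/2}\prod_{\alpha>0}L_\alpha^{r,s}.$$
By symmetry, $\sum_{r,s}s\,p(n-rs)=\sum_{r,s}r\,p(n-rs)$. So (5) and (6) give the stated formula.

**The formula for $g_n$.** The operator $y_i[-r]^\dagger$ acts as $\sum_j(K_r)_{ij}\,\partial/\partial y_j[-r]$, where
$$K_r=-\frac{\kappa^r}{r}\{q^r\}\{t^r\}M(q^r,t^r).$$
If every $K_r$ were the identity, the Gram matrix would be diagonal, with the products of the factorials of the exponents as entries. By (4), its determinant would be $\prod_{r,s}s^{\ell p(n-rs)}$.

The actual Gram matrix is the product of that diagonal matrix with the matrix of the substitution $y_i[-r]\mapsto\sum_j(K_r)_{ij}y_j[-r]$ on $F^n$. Conjugating each $K_r$ to triangular form and using (4) again shows that the substitution has determinant $\prod_{r,s}(\det K_r)^{p(n-rs)}$. Thus
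$$g_n=\prod_{r,s}\bigl((-s/r)^\ell\kappa^{\ell r}m_r\bigr)^{p(n-rs)}.$$
The factors $s/r$ cancel by symmetry.

**The formula for $G_n$.** Substitute these two formulas into (3), and use $G_\alpha^{r,s}(-\nu)=G_{-\alpha}^{r,s}(\nu)$. ∎

## Appendix. Commutation on one Fock module implies (H2)

Let $q,t$ be generic, and let $T(z)$ be a finite linear combination of $Y$-monomials $X(z)=q^{2(\nu,\operatorname{wt}X)}X^\circ(z)$. We show that the condition $[S_i,T(z)]=0$ is the same for all $\nu$ with $e\in\mathbb Z$.

By (1), the products of $wS_i^+(w)$ and $Y_i(z)$ in the two orders are the two expansions of
$$\frac{w-t^{-1}z}{w-tz}\;q^{2(\nu,\omega_i)}\,w^e\,{:}E_i(z)V_i(w){:}\,.$$
For $Y_j$ with $j\ne i$ there is no rational factor. So the commutator is a finite sum of residues at points $w=bz$, with $b\in q^{\mathbb Z}t^{\mathbb Z}$:
$$[S_i,T(z)]=z^e\sum_{X,b}q^{2(\nu,\operatorname{wt}X)}\,b^e\ {:}R_{X,b}\,X^\circ(z)V_i(bz){:}\,.$$
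Here $R_{X,b}$ is a polynomial, with coefficients independent of $\nu$, in the fields $(w\partial_w)^a\log(w^eV_i(w))|_{w=bz}$, $a\ge1$. It is a constant when the pole is simple.

For distinct $(a,b)$, these fields are affine-linear forms in the oscillators with linearly independent linear parts. Also, exponentials of distinct linear forms are linearly independent over polynomials. Group the pairs $(X,b)$ according to the exponential ${:}X^\circ(z)V_i(bz){:}$. The commutator then vanishes if and only if, in each group,
$$\sum q^{2(\nu,\operatorname{wt}X)}\,b^e\,R_{X,b}=0\tag{9}$$
as a polynomial.

Let $(X,b)$ and $(X',b')$ be in the same group. Let $x_j$ be the coefficient of $z\,y_j[-1]$ in the exponent of $X^\circ$. It is a Laurent polynomial in $q,t$, and $\operatorname{wt}X=\sum_jx_j(1,1)\,\omega_j$. Comparing exponents gives
$$x_j'-x_j=(b'-b)\,C_{ji}(q,t)/\{q_i\}.$$
Since $C_{ii}$ is coprime to $\{q_i\}$, the case $j=i$ forces $b'=bq_i^{2c}$ with $c\in\mathbb Z$. Letting $q,t\to1$ then gives $\operatorname{wt}X'-\operatorname{wt}X=c\alpha_i$.

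By (2), the ratio of the two prefactors in (9) is therefore $q^{2c(\nu,\alpha_i)}q_i^{2ce}=t^{2c}$. This does not depend on $\nu$, so neither does condition (9). ∎

## References

* [A] H. Assakaf, *Fundamental fields in the deformed W-algebras*, arXiv:2604.09471.
* [AKOS] H. Awata, H. Kubo, S. Odake, J. Shiraishi, *Quantum $\mathcal W_N$ algebras and Macdonald polynomials*, Comm. Math. Phys. 179 (1996), 401–416.
* [AM] D. Adamović, A. Milas, *On the triplet vertex algebra $\mathcal W(p)$*, Adv. Math. 217 (2008), 2664–2699.
* [BP1] P. Bouwknegt, K. Pilch, *The deformed Virasoro algebra at roots of unity*, arXiv:q-alg/9710026.
* [BP2] P. Bouwknegt, K. Pilch, *On deformed W-algebras and quantum affine algebras*, arXiv:math/9801112.
* [FOS] M. Fukuda, Y. Ohkubo, J. Shiraishi, *Generalized Macdonald functions on Fock tensor spaces and duality formula for changing preferred direction*, arXiv:1903.05905.
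* [FR] E. Frenkel, N. Reshetikhin, *Deformations of W-algebras associated to simple Lie algebras*, arXiv:q-alg/9708006.
* [JLMP] M. Jimbo, M. Lashkevich, T. Miwa, Y. Pugai, *Lukyanov's screening operators for the deformed Virasoro algebra*, arXiv:hep-th/9607177.
* [LV] A. Litvinov, I. Vilkoviskiy, *Liouville reflection operator, affine Yangian and Bethe ansatz*, arXiv:2007.00535.
* [M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
* [O] Y. Ohkubo, *Kac determinant and singular vector of the level N representation of Ding–Iohara–Miki algebra*, arXiv:1706.02243.
* [SKAO] J. Shiraishi, H. Kubo, H. Awata, S. Odake, *A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions*, Lett. Math. Phys. 38 (1996), 33–51.
* [TK] A. Tsuchiya, Y. Kanie, *Fock space representations of the Virasoro algebra: intertwining operators*, Publ. RIMS 22 (1986), 259–327.
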